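# Index 1 covers of log terminal surface singularities in all characteristics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the index 1 cover of a 2-dimensional log terminal singularity is canonical, in positive or mixed characteristic. For a reduced boundary and an algebraically closed residue field, the answer does not depend on the section defining the cover. The only exceptions are type $D$ with even index in characteristic 2, and type $E_6$ with index divisible by 3 in characteristic 3. We also decide when a canonical index 1 cover exists for standard coefficients and for imperfect residue fields. As an application, we extend Kawamata's classification of semistable terminal 3-fold singularities to residue characteristics 2 and 3.

## 1. Introduction

Let $(R,\mathfrak m)$ be an excellent normal local domain of dimension 2 with a dualizing complex. Put $S=\operatorname{Spec}R$ and let $P$ be the closed point. The ring $R$ need not contain a field. We assume that the residue field $k$ has characteristic $p>0$ and is separably closed, as it becomes after strict henselization.

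Let $\Delta=\sum(1-1/e_j)\Delta_j$, with $e_j\in\{2,3,\dots,\infty\}$, be a boundary with standard coefficients. Put $D=\lfloor\Delta\rfloor$ and $L=K_S+\Delta$. We assume throughout that $(S,\Delta)$ is *log terminal*: every exceptional divisor has positive log discrepancy. Then $S$ is a rational singularity and is $\mathbb Q$-factorial ([Ko], [L1]). The *index* $r$ is the least positive integer for which $rL$ is a principal divisor. For a generator $\theta$ of the degree $r$ part of
$$\widetilde A=\bigoplus_{i\in\mathbb Z}H^0(S,\lfloor iL\rfloor)\,t^i ,$$
the *index 1 cover* is $T=\operatorname{Spec}A$, where $A=\widetilde A/(\theta-1)$. The modules $H^0(S,\lfloor iL\rfloor-D)t^i$ form the ideal of a divisor $D_T$. When we say that $(T,D_T)$ is *canonical*, normality of $T$ is part of the assertion.

Kawamata [K3] proved that $(T,D_T)$ is canonical if $S$ is a surface over an algebraically closed field, $\Delta=D$, $p\ge5$ and $\theta$ is general. He noted that type $A$ causes no difficulty for $p=2,3$, and gave one counterexample for each of these primes. He works with the normalization of $T$, but $T$ is already normal for his general $\theta$ (see also Lemma 9 and Proposition 10). Carvajal-Rojas [CR, Theorem C] proved that strong $F$-regularity passes to $T$ for every $\theta$. Together with [H], this removes the generality assumption when $\Delta=0$ in equal characteristic $p>5$.

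If $k$ is algebraically closed, the dual graph of the minimal resolution of $S$ is a chain or a star with three branches ([K1], [Ko, §3.3]). A star is of *type $D$* if its branches have determinants $(2,2,n)$, and of *type $E_6$* if they have determinants $(2,3,3)$. Our main result covers every $p$ and every $\theta$.

**Theorem 1.** *Assume that $k$ is algebraically closed and $\Delta=D$. Let $\theta$ be arbitrary. Then $(T,D_T)$ is canonical if and only if neither of the following holds:*

*(a) $p=2$, $D=0$, $S$ is of type $D$, and $2\mid r$;*

*(b) $p=3$, $D=0$, $S$ is of type $E_6$, and $3\mid r$.*

We deduce it from a classification for all standard boundaries. Suppose that $D=0$. A *Kollár component* is a prime divisor $E$ which is the whole exceptional locus of a projective birational morphism $\mu:S'\to S$ with $(S',E+\Delta')$ log terminal. Here $\Delta'$ is the strict transform of $\Delta$. Such a divisor exists (Lemma 3), and we fix any one. Let $a$ be its log discrepancy, and write
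$$(K_{S'}+E+\Delta')|_E=K_E+\sum_i(1-1/n_i)P_i,\qquad n_i\ge2 .$$
When $(n_i)=(2,2,n)$, we call $E$ *balanced* if the coefficients of $E|_E$ at $P_1$ and $P_2$ are congruent modulo $\mathbb Z$.

**Theorem 2.** *(1) If $D\ne0$ or $p\ge5$, then $(T,D_T)$ is canonical for every $\theta$.*

*(2) If $k$ is imperfect, then $(T,D_T)$ is canonical for some $\theta$.*

*(3) Let $k$ be algebraically closed and $D=0$. If there are at most two points $P_i$, or if $p$ does not divide the integer $ra$, then $T$ is canonical for every $\theta$. Otherwise we are in one of the following cases, and $T$ is canonical for some $\theta$ if and only if the last column holds.*

| Case | $p$ | $(n_i)$ | $ra$ | Condition |
|---|---|---|---|---|
| I | 3 | $(2,3,3)$ | 3 | $r=3,6,12$ |
| II | 2 | $(2,3,4)$ | 2 | $r=2,6$ |
| III | 2 | $(2,2,n)$, balanced or $n=2$ | 2 | $n=2$, or $r=2$, or $(n,r)=(3,6)$ |
| IV | 2 | $(2,2,n)$, $n$ odd | 4 | $r=2$, or $(n,r)=(3,6),(3,10),(3,18),(5,10)$ |
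| V | 2 | $(2,2,n)$, $n\ge4$ even, not balanced | 2 | always |

In (2) and in the table, the answer can depend on $\theta$ (Remark 11 and Example 12). In §4 we prove Theorem 4.1 of [K2] for $p=2,3$, a case left open in [K3, §3].

In place of the differential forms used in [K3], we study the graded ring of $A$ along $E$. Filtered blow-ups and degenerations along Kollár components are established tools; see [TW] and [LX]. The rings which appear are Veronese subrings of the rings of Geigle and Lenzing [GL].

## 2. Proof of Theorem 2

The ring $A$ is a sum of reflexive $R$-modules, so it is Cohen–Macaulay. By the minimality of $r$, it is local with residue field $k$. The identity
$$K_S-\lfloor iL\rfloor=\lfloor(1-i)L\rfloor-D$$
shows that $A$ is Gorenstein if $D=0$. In that case $T$ is canonical if and only if $A$ is *rational*, by which we mean normal with at most a rational singularity.

**Lemma 3.** *If $D=0$, a Kollár component exists.*

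*Proof.* This is the usual tie-breaking argument. Take a log resolution $S''\to S$ which is not an isomorphism, with exceptional curves $E_j$ of log discrepancies $a_j$. Choose an effective $\mathbb Q$-divisor $H=\sum h_jE_j$ such that $-H$ is ample and $\varepsilon=\min a_j/h_j$ is attained only for $j=0$. Then
$$K_{S''}+\Delta_{S''}+\sum(1-a_j+\varepsilon h_j)E_j\equiv\varepsilon H ,$$
where $\Delta_{S''}$ is the strict transform. The coefficient of $E_0$ is 1, and all the others are less than 1. Since $S$ is rational, the $E_j$ with $j\ne0$ can be contracted [L1, §27]. The resulting pair $(S',E+\Delta')$ is log terminal by the negativity lemma. ∎

If $D\ne0$, we put $S'=S$, $E=D$ and $\Delta'=\Delta-D$. In both cases let $L'=K_{S'}+E+\Delta'$, with the canonical divisor chosen so that $L'$ does not contain $E$. A $\mathbb Q$-divisor $M$ on $S'$ is *admissible* if it does not contain $E$, and its coefficient lies in $\frac1e\mathbb Z$ along each prime divisor having coefficient $1-1/e$ in $\Delta'$ (here $e\ge1$).

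**Lemma 4.** *The curve $E$ is regular and irreducible, and $L'|_E=K_E+\sum(1-1/n_i)P_i$ for some integers $n_i\ge2$. If $M$ is admissible, then $M|_E$ has coefficient in $\frac1{n_i}\mathbb Z$ at $P_i$ and is integral elsewhere, and the following sequence is exact:*
$$0\to H^0(S',\lfloor M\rfloor-E)\to H^0(S',\lfloor M\rfloor)\to H^0(E,\lfloor M|_E\rfloor)\to0 .$$

*Proof.* Let $g:S''\to S'$ be a log resolution of the pair and of $M$. Write $g^*L'=K_{S''}+E''+\Delta''$, where $E''$ is the strict transform of $E$. The coefficients of $\Delta''$ are less than 1. Put $M''=\lceil g^*M-\Delta''\rceil$. Then $M''\ge\lfloor g^*M\rfloor$ and $g_*M''=\lfloor M\rfloor$, so $g_*\mathcal O(M'')=\mathcal O(\lfloor M\rfloor)$. Moreover
$$M''-E''=K_{S''}+\lceil g^*(M-L')\rceil .$$

The Kawamata–Viehweg vanishing theorem holds for birational morphisms of excellent surfaces [Ko, Theorem 10.4]. Hence $\mathcal O(\lfloor M\rfloor)\to g_*\mathcal O_{E''}(M'')$ is surjective. Its image lies in $g_*\mathcal O_{E''}(\lfloor M|_{E''}\rfloor)$, so
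$$\lceil M|_{E''}-\Delta''|_{E''}\rceil=\lfloor M|_{E''}\rfloor .$$
Taking $M=0$ gives $E''\cong E$. Thus $E$ is regular, and it is irreducible because it is connected.

Fix a closed point of $E$. The coefficients there of the divisors $M|_E$, together with $\mathbb Z$, generate a group $\frac1n\mathbb Z$. This group contains the coefficient $\delta$ of $\Delta''|_{E''}$. We have $\lceil u-\delta\rceil=\lfloor u\rfloor$ for all $u\in\frac1n\mathbb Z$, and so $\delta=1-1/n$.

It remains to prove surjectivity on global sections when $E$ is exceptional. If $\deg M|_E<0$, the target is zero. Otherwise $M-L'$ is nef over $S$, because $L'=\mu^*L+aE$. The same vanishing theorem then gives $H^1(S'',M''-E'')=0$. ∎

We shall use the following consequence.

$(*)$ *If $M$ is admissible and $M|_E$ is principal, then $M$ is principal.*

Indeed, lift a trivializing section to $\varphi$. The effective divisor $\operatorname{div}\varphi+M$ is disjoint from $E$, and every curve on $S'$ meets $E$.

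**Lemma 5.** *If $D\ne0$, then $T$ and $D_T$ are regular, and $r$ is the denominator of $L|_D$.*

*Proof.* Write $L|_D=K_D+(1-1/n)P$ with $n\ge1$. By $(*)$, $r=n$. By Lemma 4, the ring of $D_T$ is $\bigoplus_{i\bmod n}H^0(D,\lfloor iL|_D\rfloor)$. It is obtained from $\mathcal O_D$ by adjoining an $n$-th root of a uniformizer, so it is a discrete valuation ring.

Take an integral divisor $M\sim-D$ not containing $D$, and $i$ such that $(iL+M)|_D$ is integral. By $(*)$, $iL-D$ is principal. Its generator generates the ideal of $D_T$, so $A$ is regular. ∎

We assume $D=0$ for the rest of this section. Let $\Pi$ be the group of $\mathbb Q$-divisors on $E$ with the denominators allowed in Lemma 4, modulo principal divisors. Take a rational function $\pi$ of order 1 along $E$, and put
$$\kappa=L'|_E,\qquad \nu=(\operatorname{div}\pi-E)|_E,\qquad \Gamma=\mathbb Z\kappa+\mathbb Z\nu\subset\Pi .$$
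Since $rL'-raE$ is principal, $ra$ is an integer and $r\kappa+ra\nu=0$ in $\Pi$. We call *weight* a positive multiple of the degree which takes integer values on $\Gamma$. Let $d>0$ be the weight of $\nu$.

Filter $\widetilde A_i$ by the submodules $H^0(S',\lfloor iL'\rfloor-jE)$, and give this step the weight of $i\kappa+j\nu$. By Lemma 4,
$$\operatorname{gr}\widetilde A=\bigoplus_{(i,j)\in\mathbb Z^2}H^0(E,\lfloor i\kappa+j\nu\rfloor).$$
The initial form $\bar\theta$ of $\theta$ is a unit of bidegree $(r,ra)$ and weight 0. So $A$ inherits a filtration with graded ring
$$G=\operatorname{gr}\widetilde A/(\bar\theta-1).$$
As $-E$ is $\mu$-ample, this filtration has a finitely generated Rees algebra and defines the usual topology of $A$.

**Lemma 6.** *(1) We have $\Gamma\cong\mathbb Z^2/\mathbb Z(r,ra)$. Hence $\Gamma/\mathbb Z\nu\cong\mathbb Z/r$, $\Gamma/\mathbb Z\kappa\cong\mathbb Z/ra$, and the torsion of $\Gamma$ is cyclic of order $\rho=\gcd(r,ra)$.*

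*(2) The ring $G=\bigoplus_{\gamma\in\Gamma}H^0(E,\lfloor\gamma\rfloor)$ has weight 0 part $k$, and $H^2_{G_+}(G)$ vanishes in weights $\ge0$.*

*(3) If $p\nmid\rho$, then $G$ is normal.*

*Proof.* (1) If $i\kappa+j\nu=0$, then $iL'-jE$ is principal by $(*)$. Thus $r\mid i$, and $j=ia$ by comparing degrees.

(2) Lemma 4 gives $H^0(E,\mathcal O_E)=k$, and a nonzero class of degree 0 has no sections. The part of degree $\gamma$ of $H^2_{G_+}(G)$ is $H^1(E,\lfloor\gamma\rfloor)$. This is dual to $H^0(E,\lfloor\kappa-\gamma\rfloor)$, and $\deg\kappa<0$.

(3) $G$ is the ring of functions on $C=\operatorname{Spec}_E\bigoplus_{\gamma\in\Gamma}\mathcal O_E(\lfloor\gamma\rfloor)$. Fix a closed point of $E$, and let $n\ge1$ be the denominator of $\kappa$ there. The classes which are integral at this point form a subgroup $\Gamma'$ of index $n$. Near the point, the $\Gamma'$-part of the algebra defines a torsor under the diagonalizable group with character group $\Gamma'$. This torsor is smooth over $E$, since $p\nmid\rho$. We obtain $C$ from it by adjoining an $n$-th root of a unit times a uniformizer of $E$. Hence $C$ is regular. ∎

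We need two tests for rationality. The first is of a familiar kind (cf. [TW]).

**Lemma 7.** *Let $A$ be a 2-dimensional excellent local ring with a filtration by ideals $A=I_0\supset I_1\supset\cdots$. Assume that $I_1$ is the maximal ideal and that the Rees algebra is finitely generated. If $G=\operatorname{gr}A$ is normal and $H^2_{G_+}(G)$ vanishes in weights $\ge0$, then $A$ is rational.*

For $G=k[\xi,\eta,\zeta]/(f)$, the vanishing means that the weight of $f$ is less than the sum of the weights of the variables.

*Proof.* Since $G$ is normal, so is $A$. Put $\mathcal R=\bigoplus_{w\in\mathbb Z}I_w\tau^w$ and $T'=\operatorname{Proj}\mathcal R_{\ge0}$. Let $s\in\mathcal R$ be homogeneous of positive degree. Then $\mathcal R[1/s]$ is regular, since it becomes regular both modulo $\tau^{-1}$ and after inverting $\tau^{-1}$. So the affine charts of $T'$ are given by direct summands of regular rings. Such rings are pseudo-rational in every characteristic ([HM] and the references there), and thus $T'$ has rational singularities.

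The sheaves $\mathcal I_w$ associated with the shifts of the Rees algebra filter $\mathcal O_{T'}$. We have $H^1(\mathcal I_w/\mathcal I_{w+1})=H^2_{G_+}(G)_w=0$ for $w\ge0$, and $H^1(\mathcal I_w)=0$ for $w\gg0$. Hence $H^1(\mathcal O_{T'})=0$. ∎

The second test is essentially contained in [L1, §24].

**Lemma 8.** *Let $B$ be a complete regular local ring with regular parameters $\xi,\eta,\zeta$. Let $F\in B$ have order 2, and put $A=B/(F)$.*

*(1) If $A$ is normal and the quadratic part of $F$ is not a constant times a square, then $A$ is rational.*

*(2) If $A$ is normal, the quadratic part is $\xi^2$, and the cubic part modulo $\xi$ is not a constant times a cube, then $A$ is rational.*

*(3) Give $(\xi,\eta,\zeta)$ the weights $(2,1,1)$ or $(3,2,1)$. If $\xi^2$ occurs in the weighted initial form of $F$, then $A$ is not rational.*

*Proof.* The blow-up $T'$ of the closed point satisfies $H^1(\mathcal O_{T'})=0$, because the tangent cone is a quadric. Repeated normalized blow-ups of singular points resolve an excellent normal surface [L2]. So for (1) and (2) it suffices to show that $T'$ is normal and that its singular points again satisfy (1) or (2).

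In case (1) the exceptional conic is reduced. It is either regular or a cone with a rational vertex. Only the vertex can be singular on $T'$, and then (1) holds there.

In case (2), let $g(\eta,\zeta)$ be the cubic. On the $\zeta$-chart the equation has the form
$$\xi_1^2+\zeta\bigl(g(\eta_1,1)+\xi_1b_1+\zeta b_2\bigr),$$
and the $\eta$-chart is similar. The singular points lie among the finitely many zeros of $g$ on the line $\xi_1=\zeta=0$, so $T'$ is normal. Complete $\xi_1,\zeta$ to a regular system of parameters $\xi_1,\zeta,u$ at such a zero.

At a simple zero, the quadratic part contains $\zeta u$ but not $u^2$, so (1) holds. At a double zero, either (1) holds or a substitution $\xi_1\mapsto\xi_1+b\zeta$ makes the quadratic part $\xi_1^2$. In the latter case the cubic part modulo $\xi_1$ is divisible by $\zeta$ exactly once, so (2) holds.

(3) Suppose that $A$ is rational. The Briançon–Skoda theorem of [LT] gives $\overline{I^2}\subset I$ for every parameter ideal $I$.

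For the weights $(2,1,1)$, take $I=(\eta,\zeta)$. The equation gives $\xi\in\overline{I^2}\subset I$. This is impossible, since $A$ has embedding dimension 3.

For the weights $(3,2,1)$, take $I=(\eta,\zeta^2)$. If $v$ is a valuation centered at the closed point with $v(I)=2$, then $v(\zeta)\ge1$ and the equation gives $v(\xi)\ge3$. Hence $\xi\zeta\in\overline{I^2}\subset I$. But $\xi\zeta\ne0$ in $A/I=B/(\xi^2,\eta,\zeta^2)$. ∎

We return to the index 1 cover.

**Lemma 9.** *For any $\theta$ and any $l\ge1$, there is $\varepsilon\in1+\mathfrak m^l$ such that the cover defined by $\varepsilon\theta$ is normal.*

*Proof.* It suffices to obtain regularity over each height one prime $\mathfrak p$. Let $e$ be the denominator of $L$ at $\mathfrak p$. Then $A_{\mathfrak p}$ is obtained in two steps. One adjoins an $(r/e)$-th root of a unit $\alpha_{\mathfrak p}$, and then an $e$-th root of a unit times a uniformizer. So $A_{\mathfrak p}$ is regular if $r\notin\mathfrak p$, or if $p\in\mathfrak p$ and $\alpha_{\mathfrak p}$ is not a $p$-th power in the residue field $k(\mathfrak p)$. Replacing $\theta$ by $\varepsilon\theta$ multiplies $\alpha_{\mathfrak p}$ by $\varepsilon$. We may assume that $p\mid r$.

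Let $\Sigma$ be a finite set of height one primes containing $p$. For $\mathfrak p\in\Sigma$ the field $k(\mathfrak p)$ is imperfect, so every nonzero ideal of $R/\mathfrak p$ contains an element which is not a $p$-th power in $k(\mathfrak p)$. Choose such an element $h$ in the intersection of $\mathfrak m^l$ with the other primes of $\Sigma$. One of $\alpha_{\mathfrak p}$ and $(1+h)\alpha_{\mathfrak p}$ is not a $p$-th power. Treating the primes in turn, we arrange that $\alpha_{\mathfrak p}\notin k(\mathfrak p)^p$ for all $\mathfrak p\in\Sigma$. This settles mixed characteristic.

Now let $R$ have characteristic $p$. By the Cohen–Gabber theorem [GO], $\widehat R$ is finite and generically separable over a power series ring in two variables. After approximating these variables, we find $s_1,s_2\in\mathfrak m$ and derivations $\partial_1,\partial_2$ of $\widehat R$ such that $(\partial_is_j)$ is a nonzero scalar matrix $\delta$. Apply the previous paragraph to a set $\Sigma$ containing the components of $L$ and the height one primes lying under components of $\operatorname{div}\delta$. Put $\mathfrak a=\mathfrak m^l\cap\bigcap_{\Sigma}\mathfrak p$, and write $\theta=\alpha t^r$.

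For $g_1,g_2\in\mathfrak a$ and $\varepsilon=(1+s_1g_1^p)(1+s_2g_2^p)$, we have
$$\beta_i:=\frac{\partial_i(\varepsilon\alpha)}{\varepsilon\alpha}=\frac{\partial_i\alpha}{\alpha}+\frac{\delta g_i^p}{1+s_ig_i^p}.$$
Choose $g_1$ with $\beta_1\ne0$. Then $\beta_1$ vanishes along a curve of $\operatorname{Spec}\widehat R$ over $\mathfrak p$ for only finitely many $\mathfrak p\notin\Sigma$. Take $g\in\mathfrak a$ outside these primes. Along each of these curves, $\beta_2$ vanishes for at most one of the choices $g_2=g^j$. So for a suitable $j$, one of the $\partial_i(\varepsilon\alpha)$ is a unit at the generic point of each curve over any $\mathfrak p\notin\Sigma$. By the Jacobian criterion and flat descent, the cover is regular over these primes. It remains regular over $\Sigma$, because $\varepsilon\equiv1$ there. ∎

*Proof of Theorem 2.* By Lemma 5 we may assume that $D=0$. By Lemmas 6 and 7, $T$ is canonical whenever $G$ is normal, and in particular whenever $p\nmid\rho$.

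*Step 1. The ring $G$.* We have $\deg K_E=-2$ and
$$\sum(1-1/n_i)\deg P_i<2 .\tag{1}$$
The degree of a closed point of $E$ is a power of $p$. If $E$ has no rational point, then $p=2$ and $\operatorname{Pic}E=\mathbb ZK_E$. There is then at most one $P_i$, and it has degree 2. So $\Pi\cong\mathbb Z$, and $T$ is canonical.

Assume from now on that $E=\mathbb P^1$, and let $P_i$ be defined by the form $q_i(s_0,s_1)$. Let $c\in\Pi$ be the class of a rational point and $x_i$ the class of $P_i/n_i$. These generate $\Pi$, with relations $n_ix_i=(\deg P_i)c$. The $\Pi$-graded ring
$$\mathcal C=k[s_0,s_1,X_1,X_2,\dots]/(X_i^{n_i}-q_i)$$
has homogeneous parts $\mathcal C_\gamma\cong H^0(E,\lfloor\gamma\rfloor)$. Thus $\operatorname{gr}\widetilde A\cong\bigoplus_{(i,j)}\mathcal C_{i\kappa+j\nu}$.

Let $\theta_0$ be the constant 1 placed in bidegree $(r,ra)$, and write $\bar\theta=\lambda\theta_0$. As $\theta$ varies, $\lambda$ takes every value in $k^\times$. Rescaling by a character of $\mathbb Z^2$ multiplies $\lambda$ by an arbitrary $\rho$-th power. So if $\lambda$ is a $\rho$-th power, we may assume that $\lambda=1$, and then
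$$G=\mathcal C_\Gamma:=\bigoplus_{\gamma\in\Gamma}\mathcal C_\gamma .$$

Suppose that there are at most two $P_i$, all rational. Then $\mathcal C$ is a polynomial ring in two variables, and $\operatorname{gr}\widetilde A$ is a semigroup ring isomorphic to $\mathcal C_\Gamma[\theta_0^{\pm1}]$. Hence $G\cong\mathcal C_\Gamma$ is normal for every $\lambda$.

Suppose that there are three $P_i$. By (1) they are rational, and we may write
$$\mathcal C=k[X,Y,Z]/(X^{n_1}+Y^{n_2}+Z^{n_3}),\qquad \kappa=c-x-y-z ,$$
where $x,y,z$ are the degrees of $X,Y,Z$. The group $\Pi/\mathbb Z\kappa$ is as follows.

| $(n_i)$ | $\Pi/\mathbb Z\kappa$ | Relations |
|---|---|---|
| $(2,3,5)$ | $0$ | |
| $(2,3,4)$ | $\mathbb Z/2$ | $x=z$, $y=0$ |
| $(2,3,3)$ | $\mathbb Z/3$ | $x=0$, $y=-z$ |
| $(2,2,n)$, $n$ odd | $\mathbb Z/4$ | $y=-x$, $z=2x$ |
| $(2,2,n)$, $n$ even | $(\mathbb Z/2)^2$ | $x+y+z=0$ |

It contains the cyclic group $\Gamma/\mathbb Z\kappa$ of order $ra$. So $p\mid ra$ happens only in Cases I–V.

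In Cases I, II and IV we have $\Gamma=\Pi$. In Case III, after renumbering the points if $n=2$, $\Gamma$ consists of the classes $\alpha x+\beta y+\gamma z$ with $\alpha\equiv\beta\bmod 2$. In Case V, after exchanging $x$ and $y$ if necessary, the condition is $\beta\equiv\gamma\bmod2$. In all five cases $\rho=p$.

If $p\ge5$ or $k$ is algebraically closed, then (1) shows that there are at most three $P_i$, all rational. This proves assertion (1) and the first sentence of assertion (3).

*Step 2. The equation of $T$.* Suppose that $G=k[\xi,\eta,\zeta]/(f)$, where the generators are homogeneous for the weight and $f$ has weight $w$. The weight modulo $d$ is constant on each $\widetilde A_i$. It therefore defines a $\mathbb Z/d$-grading of $\widetilde A$ and of $A$, with $R$ in degree 0.

Lift the generators to $\mathbb Z/d$-homogeneous elements, and lift the coefficients of $f$ to $R$. Subtracting initial forms repeatedly, we obtain a relation in $\widehat A$:
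$$F=f+\sum_m c_m\,m=0,\qquad c_m\in R^\times,\quad \operatorname{wt}m-w\in d\,\mathbb Z_{>0}.\tag{2}$$
Here the $m$ are monomials in $\xi,\eta,\zeta$. We call $\operatorname{wt}m-w$ the *excess* of $m$.

By Cohen's theorem, $\widehat A$ is a quotient of a complete regular local ring $B$ with regular parameters $\xi,\eta,\zeta$. Lift $F$ to $B$. The map $B/(F)\to\widehat A$ is an isomorphism on graded rings, and hence an isomorphism. Below, a coefficient of $F$ means its residue class in $k$.

*Step 3. Imperfect residue fields.* Let $k$ be imperfect. We may assume that $p\mid\rho$. Choose $\theta$ with $\lambda\notin k^p$. By Lemma 9 we may also assume that $T$ is normal.

Suppose that there are three $P_i$. The scheme $\widetilde C=\operatorname{Spec}_E\bigoplus_{(i,j)}\mathcal O_E(\lfloor i\kappa+j\nu\rfloor)$ is regular, by the proof of Lemma 6(3). Both $\widetilde C$ and $\theta_0$ are defined over $\mathbb F_p$. A derivation of $k$ which does not kill $\lambda$ extends to $\widetilde C$ and sends $\lambda\theta_0-1$ to a unit. So $C=\{\lambda\theta_0=1\}$ is regular, and $G$ is normal.

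It remains to consider the case where $P_1$, say, is not rational. If $p=3$, then (1) shows that $P_1$ is the only point and $n_1=2$. Then $\Pi\cong\mathbb Z$, contrary to $p\mid\rho$. So $p=2$ and $\deg P_1=2$. By (1), either $P_1$ is the only point, or there is one more point $P_2$, which is rational, with $(n_1,n_2)=(2,n)$ or $(3,2)$.

The last possibility again gives $\Pi\cong\mathbb Z$. In the first two, $\Pi/\mathbb Z\kappa\cong\mathbb Z/2$, so $\Gamma=\Pi$. The ring $G$ is then, respectively,
$$k[s_0,s_1,X]/\bigl(q_1(s_0,s_1)+\lambda^eX^{n_1}\bigr)\quad\text{or}\quad k[s_0,X,Z]/\bigl(s_0^2+bZ^{2n}+\lambda^eX^2\bigr),$$
with $e\in\mathbb Z$ and $b\in k$. In the second ring $e$ is odd, because $x_1-c$ has order 2 in $\Gamma$. Modulo the last variable, the quadratic part of $F$ is the irreducible form $q_1$ or $s_0^2+\lambda^eX^2$. Lemma 8(1) now proves assertion (2).

From now on $k$ is algebraically closed, $\lambda=1$, and $G=\mathcal C_\Gamma$.

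*Step 4. Case V.* The ring $G$ is generated by $X$, $V=YZ$ and $W=Z^2$, of weights $n,n+2,4$. The relation is $f=V^2+WX^2+W^{n/2+1}$. By (2), the quadratic part of $F$ is $V^2$. The cubic part modulo $V$ is $W(X+W)^2$ if $n=4$, and $X^2(W+bX)$ for some $b$ if $n>4$. So Lemmas 9 and 8(2) give a canonical cover.

*Step 5. Necessity in Cases I–IV.* Put $U=X^2$ and $V=XY$ in Case III. Then $G=k[\xi,\eta,\zeta]/(f)$ as follows.

| Case | $f=m_1+m_2+m_3$ | $(\xi,\eta,\zeta)$ | Weights | $f$ |
|---|---|---|---|---|
| I | $Y^3+Z^3+X^2$ | $(X,\ Y+Z,\ Z)$ | $(3,2,2)$ | $\xi^2+\eta^3$ |
| II | $X^2+Z^4+Y^3$ | $(X+Z^2,\ Y,\ Z)$ | $(6,4,3)$ | $\xi^2+\eta^3$ |
| III | $V^2+U^2+UZ^n$ | $(U+V,\ Z,\ U)$ | $(n,1,n)$ | $\xi^2+\eta^n\zeta$ |
| IV | $X^2+Y^2+Z^n$ | $(X+Y,\ Z,\ Y)$ | $(n,2,n)$ | $\xi^2+\eta^n$ |

The weight $-ad$ of $\kappa$ is $-1$ in Cases I–III and $-2$ in Case IV. Hence $d=r/p$ in all four cases. In Case IV, $d$ is odd because $\nu$ generates $\Pi/\mathbb Z\kappa$. The quadratic part of $F$ is always $\xi^2$.

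The next table gives a second system of weights for $(\xi,\eta,\zeta)$. It lists all monomials of positive excess whose second weight is less than that of $\xi^2$. No term of $f$ has second weight less than that of $\xi^2$.

| Case | Second weights | Monomials (excess) |
|---|---|---|
| I | $(3,2,1)$ | $\xi\zeta^2$ (1); $\eta\zeta^3,\zeta^4$ (2); $\zeta^5$ (4) |
| II | $(3,2,1)$ | $\eta\zeta^3$ (1); $\zeta^5$ (3) |
| III, $n=3$ | $(2,1,1)$ | $\eta\zeta^2$ (1); $\zeta^3$ (3) |
| III, $n\ge4$ | $(3,1,2)$ | $\eta\zeta^2$ (1) |
| IV, $n=3$ | $(3,2,1)$ | $\eta^2\zeta$ (1); $\eta\zeta^2$ (2); $\zeta^3,\xi\zeta^2$ (3); $\eta\zeta^3$ (5); $\zeta^4$ (6); $\zeta^5$ (9) |
| IV, $n=5$ | $(2,1,1)$ | $\eta\zeta^2$ (2); $\zeta^3$ (5) |
| IV, $n\ge7$ | $(3,1,2)$ | $\eta\zeta^2$ (2) |

If $T$ is canonical, one of the listed monomials occurs in $F$, by Lemma 8(3). By (2), $d$ divides its excess. This gives exactly the conditions of the theorem.

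*Step 6. Sufficiency in Cases I–IV.* In Case III with $n=2$, the cubic part of $F$ modulo $\xi$ is divisible by $\zeta$ exactly once, so Lemmas 9 and 8(2) apply. For the other cases we compute how $F$ depends on $\theta$.

Lift the generators $X,Y,Z$ (or $U,V,Z$) to homogeneous elements of $\widetilde A$, and define $\xi,\eta,\zeta\in\widetilde A$ by the formulas of Step 5. In $\operatorname{gr}\widetilde A$ the relation reads
$$m_1+\bar\theta^{e_2}m_2+\bar\theta^{e_3}m_3=0$$
for some integers $e_2,e_3$. The monomials $m_1$ and $m_2$ are $p$-th powers of monomials with different degrees in $\Gamma$. So $p\nmid e_2$, by Lemma 6(1).

Let $h\in\mathfrak m$ have weight $u$ and initial form $\bar h$. Let $\Phi\in\widetilde A$ be the sum of $f$ and the terms of (2) of excess at most $u$. Then $\Phi=(\theta-1)g+\Psi$ with $\operatorname{wt}\Psi>w+u$. Since $\bar\theta-1$ is not a zero divisor, $g$ has weight $w$, and
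$$(\bar\theta-1)\bar g=(1-\bar\theta^{e_2})m_2+(1-\bar\theta^{e_3})m_3 .$$
So $\bar g$ maps to $-(e_2m_2+e_3m_3)$ in $G$. In the cover defined by $\theta/(1+h)$ we have $\theta-1=h$. That cover therefore has an equation of the form (2) with the same terms of excess less than $u$, and with the terms of excess $u$ changed by
$$\bar h\,(e_2m_2+e_3m_3).\tag{3}$$
By Lemma 4, $\bar h$ can be any nonzero element of $\mathcal C_{j\nu}$ with $j>0$. Also, by Lemma 9, we can make $T$ normal without changing any prescribed finite set of coefficients.

In each row below, one of the monomials in the second column can be used as $\bar h$. Indeed, $\Gamma$ has exactly $p$ classes of the weight in question, and the listed monomials represent all of those which lie outside $\mathbb Z\kappa$. The multiple $j\nu$ of this weight lies outside $\mathbb Z\kappa$, because $ra\nmid j$.

| Case | $\bar h$ | Part of $F$ | Form |
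|---|---|---|---|
| I, $d=1,2$ | $Y,Z$ | $(6,4,3)$ | $\xi^2+\eta^3+b_0\xi\zeta^2+b\zeta^4$ |
| I, $d=4$ | $Y^2,Z^2$ | $(15,10,6)$ | $\xi^2+\eta^3+b\zeta^5$ |
| II, $d=1,3$ | $Z$ | $(15,10,6)$ | $\xi^2+\eta^3+b\zeta^5$ |
| III, $n\ge3$, $d=1$ | $Z$ | cubic | $b\eta\zeta^2+b_1\zeta^3$ |
| III, $n=d=3$ | $U,V$ | $(9,4,6)$ | $\xi^2+\eta^3\zeta+b\zeta^3$ |
| IV, $n\ge5$, $d=1$ | $Z$ | cubic | $b\eta\zeta^2+b_1\zeta^3$ |
| IV, $n=3$, $d=1$ | $Z$ | cubic | $\eta^3+b_0\eta^2\zeta+b\eta\zeta^2+b_1\zeta^3$ |
| IV, $n=d=3$ | $X,Y$ | cubic | $\eta^3+b\zeta^3$ |
| IV, $n=3$, $d=5$ | $XZ,YZ$ | $(9,6,4)$ | $\xi^2+\eta^3+b\eta\zeta^3$ |
| IV, $n=3$, $d=9$ | $X^3,Y^3$ | $(15,10,6)$ | $\xi^2+\eta^3+b\zeta^5$ |
| IV, $n=d=5$ | $X,Y$ | $(15,6,10)$ | $\xi^2+\eta^5+b\zeta^3$ |

The last column is read off from (2). It is either the cubic part of $F$ modulo $\xi$, or the initial form of $F$ for the weights in the third column. In Case II we have assumed that $\eta\zeta^3$ does not occur in $F$. If it occurs with coefficient $b'\ne0$, the initial form for $(9,6,4)$ is $\xi^2+\eta^3+b'\eta\zeta^3$, and Lemma 7 applies at once.

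By (3), we can change $b$ by a nonzero amount without changing $b_0$. So we can arrange that $b\ne b_0^2$, where $b_0=0$ in the rows in which it is absent. Then none of the cubics is a constant times a cube, and Lemmas 9 and 8(2) apply. Each weighted initial form defines an isolated singularity, and its weight is one less than the sum of the weights, so Lemma 7 applies. This proves assertion (3). ∎

## 3. Proof of Theorem 1

*Proof of Theorem 1.* By Lemma 5, we may assume that $D=0$ and that $S$ is singular. Contract all the exceptional curves of the minimal resolution except one, keeping the central curve if the graph is a star. This gives a Kollár component, and the $n_i$ are the determinants of the contracted chains [Ko, §3.3]. If the graph is a chain, Theorem 2(3) applies directly.

For a star with central self-intersection $-b$, we have
$$\nu=bc-q_1x-q_2y-q_3z,\qquad 0<q_i<n_i,\quad \gcd(q_i,n_i)=1,$$
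where $n_i/q_i$ is the continued fraction of the $i$-th branch. If $ra=1$, then $T$ is canonical. In this case $\nu=-r\kappa$, so $r$ is prime to each $n_i$, and neither (a) nor (b) holds. We determine the cases with $ra>1$ from the table in Step 1.

For $(2,3,5)$ we have $ra=1$. The same holds for $(2,3,4)$, because $q_1$ and $q_3$ are odd.

For $(2,3,3)$, we have $ra>1$ if and only if $q_2\ne q_3$. Then $ra=3$, $d=6b-9$ and $r=9(2b-3)$. By Theorem 2(3), $T$ is canonical for every $\theta$ if $p\ne3$, and for no $\theta$ if $p=3$.

For $(2,2,n)$, put $\tau=x-y$, an element of order 2. Then
$$\kappa=\tau-z,\qquad \nu=\tau+dz,\qquad d=n(b-1)-q_3 .$$
So $ra>1$ if and only if $d$ is even. Then $ra=2$, $r=2d$ is divisible by 4, $n$ is odd, and $E$ is balanced. By Theorem 2(3), $T$ is canonical for every $\theta$ if $p\ne2$, and for no $\theta$ if $p=2$. ∎

By Lemma 9, in cases (a) and (b) the normalized cover of [K3] fails to be canonical for an $\mathfrak m$-adically dense set of $\theta$. A special choice behaves differently: $T$ may be non-normal and have a canonical normalization.

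**Proposition 10.** *In Theorem 1, assume that $R$ is complete and contains $k$. Then, for every $p$, there is a $\theta$ for which the normalization of $(T,D_T)$ is canonical.*

*Proof.* We need only treat (a) and (b). In the $\Gamma$-homogeneous generators of Step 5, we can take $F$ to be a power series over $k$ which is homogeneous for the $\mathbb Z/r$-grading. Let $h$ be a monomial of positive weight and of degree $0\in\mathbb Z/r$. A term $hm_1$ of $F$ can be removed by multiplying $F$ by a unit, and a term $hm_2$ can then be removed by (3). These operations add only a multiple of $hm_3$ and terms of higher weight. We apply them one weight at a time, and the process converges because $R$ is complete.

In case (b) we are in Case I with $3\mid d$, so $Y^2Z^2$ does not occur. Every other monomial of positive excess is divisible by $Y^3$, $Z^3$ or $X$. The multiples of $X$ are removed by changing $X$. We reach $F=X^2+(Y+Z)^3$, whose normalization is regular.

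In case (a) we are in Case III with $n$ odd. The monomial $hm_3$ has smaller degree in $U,V$ than $hm_1$ and $hm_2$. So we can remove all multiples of $U^2$ and $V^2$ of positive excess. We reach an equation
$$F=V^2+\varphi UV+\beta U^2+Z^n(\alpha U+\psi V+\chi Z^n),\tag{4}$$
where $\varphi,\beta\in k[[Z]]$, $\alpha\in k[[Z]]^\times$ and $\psi,\chi\in Zk[[Z]]$.

We show by induction on the odd integer $n$ that every equation (4) has canonical normalization. It defines a smooth conic over $k((Z))$, because $\alpha^2+\alpha\varphi\psi+\beta\psi^2+\chi\varphi^2\ne0$. So it is regular outside $Z=0$. If $\varphi(0)\ne0$, the divisor $Z=0$ is reduced, the surface is normal, and Lemma 8(1) applies.

Otherwise, a substitution $V\mapsto V+bU$ with $b\in k$ makes $\beta(0)=0$. If $n=1$ or $\operatorname{ord}\beta=1$, then $\partial F/\partial Z$ does not vanish identically on $V=Z=0$. The surface is then normal, and Lemma 8(1) or (2) applies. In the remaining case $V/Z$ is integral, and it satisfies an equation (4) with $n-2$ in place of $n$. ∎

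**Remark 11.** (1) The proof of Theorem 1 shows that $p^2\mid r$ in cases (a) and (b). So, under the hypotheses of that theorem, the cover is canonical whenever $p^2\nmid r$.

(2) Step 5 uses only the isomorphism $G\cong\mathcal C_\Gamma$. Suppose that $k$ is imperfect and that we are in one of Cases I–IV with the condition of the table violated. Then Steps 3 and 5 show that $T$ is canonical if and only if $\lambda\notin k^p$.

**Example 12.** (1) Case (a) consists of the stars with branches $(2)$, $(2)$ and $n/q$ for which $n(b-1)-q$ is even. Case (b) consists of the stars with branches $(2)$, $(3)$ and $(2,2)$. Here $-b\le-2$ is the central self-intersection. The two examples of [K3] are $(b,n,q)=(2,3,1)$ in the first family and $b=2$ in the second.

(2) Let $p=3$, $R=k[[x,y]]$ and $\Delta=\frac23\operatorname{div}(y^2-x^3)$. This is Case I with $r=3$. The covers are $t^3=\varepsilon(y^2-x^3)$ for units $\varepsilon$. For $\varepsilon=1$ the cover is not normal. For $\varepsilon=1+x$ it is a rational double point of type $E_6$.

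## 4. Application to [K2]

Let $\Lambda$ be a complete discrete valuation ring with uniformizer $\varpi$ and algebraically closed residue field $k$ of characteristic $p>0$. Let $\mathcal X$ be a normal 3-dimensional scheme, flat and of finite type over $\Lambda$. We work near a closed point $P$ of the closed fiber $\mathcal X_s=\bigcup S_j$, and assume the following.

(i) Outside $P$, the scheme $\mathcal X$ is regular and $\mathcal X_s$ is a reduced normal crossing divisor.

(ii) The $S_j$ are normal and $\mathbb Q$-Cartier. The pairs $(S_j,D_j)$ are log terminal at $P$, where $D_j$ is the double curve on $S_j$.

(iii) $K_{\mathcal X/\Lambda}$ has index $r>1$ at $P$, and all the sheaves $\mathcal O(iK_{\mathcal X/\Lambda})$ are Cohen–Macaulay.

These conditions hold at a point of index $r>1$ under Assumption 1.1 of [K2]; see [K2, §1] and [K3, §3]. The next statement contains Theorem 4.1 of [K2], which is proved in [K3] for $p\ge5$ and general $\theta$. We follow the argument with fixed loci given there. The new point is that the exceptions in Theorem 1 cannot occur on $\mathcal X_s$.

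**Theorem 13.** *For every $p$ and every generator $\theta$ of $\mathcal O(rK_{\mathcal X/\Lambda})$, the completed local ring of the index 1 cover $\mathcal Y$ of $\mathcal X$ is*
$$\Lambda[[x_1,x_2,x_3]]/\bigl(x_1x_2+g(x_3^r)\bigr)$$
*for a polynomial $g$. The group scheme $\mu_r$ acts with weights $(b,-b,1)$, where $\gcd(b,r)=1$. If $\mathcal X_s$ is reducible at $P$, we can take $g=\varpi$.*

*Proof.* Write $K=K_{\mathcal X/\Lambda}$, and let $A$ be the local ring of $\mathcal Y_s$. By (iii), the sheaves $\mathcal O(iK)|_{\mathcal X_s}$ have depth 2 at $P$, so their sections can be computed outside $P$.

If $\mathcal X_s$ is irreducible, it follows that $\mathcal X_s$ has index $r$ and that $\mathcal Y_s$ is its index 1 cover. By Theorem 1 and Step 2, $A$ has embedding dimension at most 3, even in cases (a) and (b).

Suppose that $\mathcal X_s$ is reducible. Any two components meet in a curve through $P$, and each $D_j$ is irreducible by Lemma 4. So there are two components, meeting along a regular curve $C$. By Lemma 5, the indices of both pairs $(S_j,C)$ equal the denominator $n$ of $K|_C$.

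A section of $\mathcal O(iK)|_{\mathcal X_s}$ is a pair of sections on $S_1$ and $S_2$ with the same image in $H^0(C,\lfloor iK|_C\rfloor)$. Both restriction maps are surjective by Lemma 4. Taking $i=n$, we get $r=n$. By Lemma 5, $A$ is the fiber product of two regular local rings over a discrete valuation ring. So $\widehat A=k[[x_1,x_2,x_3]]/(x_1x_2)$ with homogeneous $x_i$.

In either case, take minimal generators $x_i$ of the maximal ideal of $A$ which are homogeneous for the $\mathbb Z/r$-grading, and lift them to homogeneous functions on $\mathcal Y$. Let $\ell$ be a prime factor of $r$. Since $K$ is Cartier outside $P$, the homogeneous functions of degree prime to $\ell$ have only the closed point as a common zero. They lie in the ideal generated by those $x_i$ whose degree is prime to $\ell$. As $\dim\mathcal Y=3$, there are three $x_i$, and all have degree prime to $r$.

By flatness, $\widehat{\mathcal O}_{\mathcal Y}=\Lambda[[x_1,x_2,x_3]]/(\mathcal F)$ with $\mathcal F$ homogeneous. The quotient by $(x_1,x_2,x_3)$ has finite length, so $\mathcal F(0)\ne0$. Therefore $\mathcal F$ and its reduction $F$ modulo $\varpi$ have degree 0.

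Suppose that $\mathcal X_s$ is as in (a) or (b). The relation $f$ of Step 5 has degree $2c$ or $c$ in $\Gamma$. Its weight $w$ is $2n$ or $6$, which is $\operatorname{lcm}(n_1,n_2,n_3)$. Since $F$ has degree 0 in $\Gamma/\mathbb Z\nu$, the degree of $f$ equals $j\nu$ for some $j>0$. The $q_i$ are prime to the $n_i$, so $j\nu\in\mathbb Zc$ implies $w\mid j$. But $w=jd$ and $d>1$, a contradiction. Thus $A$ is a rational double point whenever $\mathcal X_s$ is irreducible.

Consider the quadratic part of $F$ in the irreducible case. If $r>2$, it contains no squares and at most two of the products $x_ix_j$. So it becomes $x_1x_2$ after a homogeneous linear change. If $r=2$, then $F$ has no cubic terms, and its quadratic part is not a square by Lemma 8(3). It then becomes $x_1x_2+c_0x_3^2$ with $c_0\in k$.

In all cases the Hessian of $\mathcal F$ in $x_1,x_2$ is invertible, also for $p=2$. Solve $\partial\mathcal F/\partial x_1=\partial\mathcal F/\partial x_2=0$ for $x_1,x_2$, translate, and factor the part lying in $(x_1,x_2)^2$ by Hensel's lemma. These operations respect the grading and give $\mathcal F=x_1x_2+g(x_3^r)$. By Weierstrass preparation we may take $g$ to be a polynomial. The degree of $x_3$ is prime to $r$, so we may normalize its weight to be 1.

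Finally, let $\mathcal X_s$ be reducible. Write $g=\varpi^eg_1$ with $e\ge1$ and $\varpi\nmid g_1$. The ideal $(x_1,\varpi)$ defines the inverse image of one of the $S_j$. It is therefore principal at the generic point of the double curve, which forces $e=1$. Its zero set supports a Cartier divisor by (ii). If $g_1(x_3^r)$ were not a unit, this divisor would meet the surface $x_2=g_1(x_3^r)=0$ only at the closed point, which is impossible. Absorbing the unit into $x_1$, we obtain $g=\varpi$. ∎
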